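\documentclass[aps,prc,preprint,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{bm}
\newcommand{\sla}[1]{#1\!\!\!\slash}
\newcommand{\mpi}{m_\pi}
\newcommand{\fpi}{f_\pi}
\newcommand{\yb}{\bar y}
\newcommand{\zb}{\bar z}

\begin{document}

\title{Three-pion momentum distributions and the polarized nucleon sea \\
in chiral effective theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the three-pion light-cone momentum distributions of the nucleon in chiral effective theory. These two-loop distributions give the leading long-distance part of the polarized sea asymmetry $\Delta\bar u-\Delta\bar d$, to which the known one-loop pion distributions do not contribute. For the lowest order Lagrangian we obtain them at any nonzero impact parameter, without a regulator and to all orders in the pion mass, together with their only end-point term, a $\delta$-function proportional to $g_A(1-g_A^2)$. We prove that for $g_A\geq1$ the resulting asymmetry, integrated over $x>0$, is positive at every impact parameter and for every pion mass. The second order pion--nucleon couplings add to it with the same sign. In the chiral limit the lowest moment reproduces the known three-pion spectral function of the axial form factor at both orders.
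\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

The excess of $\bar d$ over $\bar u$ quarks in the proton was predicted by Thomas \cite{Tho83} from scattering off the pion cloud \cite{Sul72}. The mechanism was later connected to QCD through the nonanalytic quark mass dependence of twist-2 matrix elements \cite{TMS00,Che01,Arn02}. Burkardt {\em et al.} \cite{Bur13} then computed the full set of relativistic one-loop light-cone distributions in the chiral theory. They identified $\delta$-function terms at zero pion momentum and showed how these enter the charge sum rule. The calculation has since been extended to decuplet baryons and nonlocal regulators \cite{Sal15,Sal19}, to generalized parton distributions \cite{Moi13,He22,Gao24}, and to helicity distributions \cite{Wan20}. At impact parameters $b\sim1/\mpi$ the pion distribution needs no regulator and is a prediction of chiral dynamics \cite{Str09,Gra15}.

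The sea is also asymmetric in spin. Measurements of $W$ production in polarized proton collisions favor $\Delta\bar u>\Delta\bar d$ \cite{STAR}, as had been predicted in the chiral quark soliton model \cite{Dia96}. The one-loop pion distributions say nothing about this, because the quarks in a pion are unpolarized. Meson cloud models have therefore turned to heavier mesons. The $\rho$ gives a small asymmetry of the opposite sign \cite{Fri98}, while $\pi$--$\sigma$ interference gives a positive one \cite{Dre00,Fri03}. The calculation of Fries, Sch\"afer and Weiss \cite{Fri03} is the closest to the present work, but it relies on an elementary $\sigma$ meson and on vertex form factors. A recent light-front treatment of multi-pion Fock states uses a scalar version of the theory \cite{Cao26}, and so does not address spin.

In QCD the longest-range contribution to the helicity distributions comes from three pions. Its lowest moment is contained in the three-pion cut of the axial form factor $G_A$, which was computed by Bernard, Kaiser and Mei{\ss}ner \cite{BKM96} and, covariantly, by Kaiser and Passemar \cite{Kai19}. A form factor does not show how the axial charge is distributed in momentum, however, or how much of it lies at $x=0$. To our knowledge the underlying light-cone distributions have not been calculated. In this paper we carry the program of Ref.~\cite{Bur13} from two pion fields to three, and use the result to determine the sign of the polarized sea at long distances.

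We start from the lowest order chiral Lagrangian, expanded to third order in the pion field,
\begin{equation}
{\cal L}_{\pi N}=\bar\psi\Big[i\sla\partial-M
+\frac{g_A}{2\fpi}\gamma^\mu\gamma_5\,\bm\tau\cdot\partial_\mu\bm\pi
-\frac{1}{4\fpi^2}\gamma^\mu\,\bm\tau\cdot(\bm\pi\times\partial_\mu\bm\pi)
-\frac{g_A}{6\fpi^3}\gamma^\mu\gamma_5\,C_\mu\Big]\psi ,
\label{eq:L}
\end{equation}
where $C_\mu=\frac12\bm\tau\cdot[\bm\pi^2\partial_\mu\bm\pi-\bm\pi(\bm\pi\cdot\partial_\mu\bm\pi)]$, $M$ is the nucleon mass, $\fpi=93$~MeV and $g_A=1.267$. We write $g_{\pi NN}=g_AM/\fpi$ and $v^\pm=v^0\pm v^z$, and let $n$ be the null vector with $n\cdot v=v^+$. The three-pion distribution is defined by
\begin{equation}
\langle p'|T\,\pi^a(\lambda_1n)\,\pi^c(\lambda_2n)\,\pi^d(\lambda_3n)|p\rangle
=\int dy_1dy_2\;e^{-ip^+\sum_i\lambda_iy_i}\;\Phi^{acd}(y_1,y_2,y_3),
\label{eq:Phi}
\end{equation}
with $y_1+y_2+y_3=0$. The momentum transfer $\Delta=p'-p$ has $\Delta^+=0$, and spinors are normalized to $\bar uu=2M$. A pion with $y_i>0$ is emitted by the nucleon and absorbed by the operator. Throughout, we take one half of the difference of the two helicity-conserving matrix elements, and transform to impact parameter space with $\int d^2\Delta_\perp\,e^{-i\bm\Delta_\perp\cdot\bm b}/(2\pi)^2$. Polynomials in $\bm\Delta_\perp$, which include all ultraviolet divergences of the graphs below, do not contribute at $b>0$.

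Section~\ref{sec:f} derives the distributions and locates their possible end-point terms. In Sec.~\ref{sec:conv} we obtain the convolution formula for $\Delta\bar u-\Delta\bar d$ and evaluate its $\delta$-function contribution. The proof of positivity and the comparison with the axial form factor are given in Sec.~\ref{sec:sum}, and Sec.~\ref{sec:conc} discusses the scope of the results. The Appendix contains the integrals needed in the chiral limit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three-pion light-cone momentum distributions}
\label{sec:f}

The matrix element (\ref{eq:Phi}) is unchanged by the familiar chiral rotation \cite{Dys48} of the nucleon field, $\psi=\exp(ig_A\gamma_5\bm\tau\cdot\bm\pi/2\fpi)\chi$. To third order in the pion field this gives
\begin{equation}
{\cal L}_{\pi N}=\bar\chi\Big[i\sla\partial-Me^{ig_A\gamma_5\bm\tau\cdot\bm\pi/\fpi}
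-\frac{1-g_A^2}{4\fpi^2}\gamma^\mu\,\bm\tau\cdot(\bm\pi\times\partial_\mu\bm\pi)
+\frac{g_A(1-g_A^2)}{3\fpi^3}\gamma^\mu\gamma_5\,C_\mu\Big]\chi .
\label{eq:Lrot}
\end{equation}
The last coefficient collects $g_A^3/6$, $-g_A^3/2$, $g_A/2$ and $-g_A/6$ from the kinetic term and the three interactions in Eq.~(\ref{eq:L}), in that order. Three classes of graphs contribute to $\Phi$:
\begin{itemize}
\item[(a)] three pseudoscalar (PS) vertices;
\item[(b)] one PS vertex and one two-pion vertex, which is either the scalar term from the exponential or the Weinberg-Tomozawa term;
\item[(c)] the derivative three-pion vertex.
\end{itemize}
The remaining graphs involve the nonderivative three-pion vertex or the pion pole. They are proportional to $\bar u(p')\gamma_5u(p)$, which has no helicity-conserving part at $\Delta^+=0$.

Before evaluating the graphs we determine their support, using the Schwinger representation as in Ref.~\cite{Rad83}. In class (a), number the pions in their order along the nucleon line, and assign parameters $\alpha_i$ to the pions and $\beta_1,\beta_2$ to the nucleons. The mean plus momenta obey Kirchhoff's laws,
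\begin{equation}
\beta_1=\frac{\alpha_1y_1-\alpha_2y_2}{1-y_1},\qquad
\beta_2=\frac{\alpha_2y_2-\alpha_3y_3}{1+y_3}.
\label{eq:kirch}
\end{equation}
At fixed $\alpha_i$ these map the quadrant $\beta_1,\beta_2>0$ one-to-one onto the region $\alpha_1y_1>\alpha_2y_2>\alpha_3y_3$, $y_1<1$, $y_3>-1$. In particular the first pion has $y_1>0$ and the last has $y_3<0$. In impact parameter space the weight of the scalar graph is proportional to
\begin{equation}
\frac{1}{\alpha_1\alpha_2\alpha_3\,{\cal U}}
\exp\Big[-\mpi^2\sum_i\alpha_i-M^2(\beta_1y_1-\beta_2y_3)
-\frac{b^2\,{\cal U}}{4\alpha_1\alpha_2\alpha_3}\Big],
\label{eq:weight}
\end{equation}
with ${\cal U}=(\alpha_1+\alpha_2+\beta_1)(\alpha_2+\alpha_3+\beta_2)-\alpha_2^2$. One has ${\cal U}/\alpha_1\alpha_2\alpha_3\geq\sum_i1/\alpha_i$. The coefficient of $-M^2$ is nonnegative and at least $\beta_1+\beta_2-\alpha_1-\alpha_3$. For $b,\mpi>0$ the weight therefore vanishes exponentially when any $\alpha_i\to0$ or any parameter becomes large.

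Now integrate $\Phi$ against a polynomial $F(y_i)$ with $F(0)=0$, which is the form of a twist-2 vertex. In the Gaussian integration a loop momentum in the numerator can contract with $F$, giving $n^\mu$ times a derivative of $F$. The Dirac equation reduces the numerator of class (a) to $\bar u(p')\sla k_3\gamma_5\sla k_1u(p)$. Since $\sla n\gamma_5\sla n=0$, at most one derivative appears, and the graph takes the form
\begin{equation}
\int dy_1dy_2\,\big[h\,F+h^l\,\partial F/\partial y_l\big].
\end{equation}
By Eqs.~(\ref{eq:kirch}) and (\ref{eq:weight}), the functions $h$ and $h^l$ are integrable. Away from the origin they are continuous, also across $y_2=0$, and they vanish on the boundary of their support. Integration by parts thus leaves no terms on the lines $y_i=0$. The surface term on a circle of radius $\epsilon$ around the origin is bounded by a constant times $\epsilon\oint\sum_l|h^l|$, which tends to zero along a sequence of radii because $h^l$ is integrable.

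The same argument covers class (b). There one $\beta$ is zero, and the ratio of the $\alpha$'s of the two pions at the common vertex replaces it as a variable. These two pions have momenta of the same sign, and a double contraction with $F$ again vanishes because $\sla n\sla n=0$. Classes (a) and (b) are hence given by ordinary functions in the sectors where all $y_i\neq0$. Class (c) has no external plus momentum and is supported at $y_i=0$. We return to it in Sec.~\ref{sec:conv}.

By Bose symmetry and the hermiticity relation $\Phi(-y_i)=\Phi(y_i)^\dagger$, it is enough to consider two pions with total fraction $y>0$, shared as $z$ and $\zb=1-z$. We define the distributions for a pair of isospin $I=0,1$ by
\begin{equation}
\Phi^{acd}(zy,\zb y,-y)=\frac{i\fpi}{2y^2}\,\tau^d
\Big[\delta^{ac}\,\Delta f_0(y,z,b)+i\epsilon^{ace}\tau^e\,\Delta f_1(y,z,b)\Big].
\label{eq:fdef}
\end{equation}
The function $\Delta f_0$ is even and $\Delta f_1$ is odd under $z\leftrightarrow\zb$. The support property shows that $0<y<1$ and that the pair is emitted before the third pion is absorbed. With $Q=k_1+k_2$ and $r=p-Q$, the distribution in momentum space is then
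\begin{eqnarray}
\Phi^{acd}&=&\frac1y\int\!\frac{d^4Q}{(2\pi)^4}\,\delta\Big(y-\frac{Q^+}{p^+}\Big)
\frac{i}{(Q+\Delta)^2-\mpi^2}\nonumber\\
&&\times\;\bar u(p')\,g_{\pi NN}\gamma_5\tau^d\,\frac{i(\sla r+M)}{r^2-M^2}\,
i\big[\delta^{ac}B_0+i\epsilon^{ace}\tau^eB_1\big]u(p),
\label{eq:Phiint}\\
B_I&=&\int\!\frac{d^4k_1}{(2\pi)^4}\,\delta\Big(z-\frac{k_1^+}{Q^+}\Big)
\frac{i}{k_1^2-\mpi^2}\,\frac{i}{k_2^2-\mpi^2}\;T_I .
\end{eqnarray}
The two-pion emission amplitudes that follow from Eq.~(\ref{eq:Lrot}) are
\begin{eqnarray}
T_0&=&g_{\pi NN}^2\Big(\frac{\sla k_1}{D_1}+\frac{\sla k_2}{D_2}+\frac1M\Big),\nonumber\\
T_1&=&-g_{\pi NN}^2\Big(\frac{\sla k_1}{D_1}-\frac{\sla k_2}{D_2}\Big)
+\frac{1-g_A^2}{4\fpi^2}(\sla k_1-\sla k_2),
\label{eq:T}
\end{eqnarray}
where $D_i=(p-k_i)^2-M^2$.

For the term $\sla k_1/D_1$ we use Feynman parameters $x_1,x_2,x_3$ for the two pions and the nucleon, so that $k_1=x_2Q+x_3p+\ell$. Setting $x_3=y\eta$ and $\yb=1-y$, the $\delta$-function fixes
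\begin{equation}
x_1=\zb+\yb\eta,\qquad x_2=z-\eta,\qquad 0<\eta<z .
\end{equation}
The combined denominator depends on $Q^-$ through $-x_2\zb Q^+Q^-$. The singularities of $B_I$ thus lie in the lower half of the $Q^-$ plane, as does the pole of the third pion. Closing the contour above picks out the nucleon pole $r^2=M^2$. The arc at infinity gives a polynomial in $\bm\Delta_\perp$, since each derivative with respect to $\bm\Delta_\perp$ acting on the pion propagator improves the convergence. At the pole, $\sla Q\to0$ and $\sla p\to M$ between the spinors, and the denominator is
\begin{equation}
{\cal D}=(1-y\eta)\mpi^2+y^2\eta^2M^2-x_1x_2Q^2\equiv x_1x_2\,(s_\eta-Q^2).
\label{eq:D}
\end{equation}

The term $\sla\ell$ in the numerator cannot be dropped, because $\ell^+$ also occurs in the $\delta$-function. It contributes $-(\gamma^+/2p^+)\,\partial_z\int_0^zd\eta\,\log{\cal D}$ in units of $i/16\pi^2$. The bubble graphs are treated in the same way, with denominator $\mpi^2-z\zb Q^2$. In these units, and up to polynomials in $Q^2$, the three structures in $T_I$ give
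\begin{eqnarray}
1&\to&\log(s_0-Q^2),\nonumber\\
\sla k_1-\sla k_2&\to&-(2z-1)\,\frac{Q^2\gamma^+}{Q^+}\,\log(s_0-Q^2),\\
\frac{\sla k_1}{D_1}&\to&\int_0^z\frac{d\eta}{\cal D}
\Big[y^2\eta M+(x_1-x_2)\frac{Q^2\gamma^+}{2p^+}\Big],\nonumber
\end{eqnarray}
where $s_0=\mpi^2/z\zb$. The omitted polynomials contribute only at $b=0$.

Each of these results has the spectral form $\int ds\,[S+V\gamma^+/2p^+]/(s-Q^2)$. In terms of $U=V+2MS$ and $\Theta=\theta(s-s_0)$ the weights are
\begin{equation}
\begin{array}{lll}
1: & S=-\Theta, & U=-2M\,\Theta,\\[1mm]
\sla k_1-\sla k_2:\quad & S=0, & U=2(2z-1)\,s\,\Theta/y,\\[1mm]
\sla k_1/D_1: & S=y^2M\int_0^z d\eta\,\eta\,\delta({\cal D}),\quad
& U=\Theta-y\int_0^z d\eta\,(x_2s-\mpi^2)\,\delta({\cal D}),
\end{array}
\label{eq:SU}
\end{equation}
with $Q^2=s$ in ${\cal D}$. For the last entry we used
\begin{equation}
s(x_1-x_2)+2y^2\eta M^2=\partial_\eta{\cal D}-y(x_2s-\mpi^2),\qquad
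\int_0^zd\eta\,\delta({\cal D})\,\partial_\eta{\cal D}=\Theta .
\end{equation}

The outer integral is now that of a one-loop graph with two mesons of squared masses $s$ and $\mpi^2$. Take $\bm p_\perp=0$, and let $\bm k=\bm Q_\perp$ and $\bm k'=\bm k+\yb\bm\Delta_\perp$. The nucleon pole leaves the measure $d^2k/(16\pi^3\yb)$, and the meson denominators become
\begin{equation}
s-Q^2=\frac{\bm k^2+\kappa_s^2}{\yb},\qquad
\mpi^2-(Q+\Delta)^2=\frac{\bm k'^2+\kappa^2}{\yb},
\end{equation}
with $\kappa_s^2=y^2M^2+\yb s$ and $\kappa^2=y^2M^2+\yb\mpi^2$. The helicity-odd parts of the spinor products are
\begin{equation}
\bar u'\gamma_5(\sla r+M)u=-\frac{\bm k\cdot\bm k'+y(2-y)M^2}{\yb},\qquad
\bar u'\gamma_5(\sla r+M)\frac{\gamma^+}{2p^+}u=-yM .
\label{eq:spin}
\end{equation}
The Fourier transform turns each denominator into $K_0/2\pi$ at the distance $b'=b/\yb$, with an overall Jacobian $1/\yb^2$. Defining
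\begin{equation}
E_0=K_0(\kappa b')K_0(\kappa_sb'),\quad
E_1=\kappa\kappa_sK_1(\kappa b')K_1(\kappa_sb'),\quad
E=E_1+y^2M^2E_0,
\label{eq:E}
\end{equation}
all of which are positive functions of $s$, we find
\begin{equation}
\Delta f_I=-\frac{g_{\pi NN}\,y}{128\pi^5\fpi\,\yb^2}\int ds\,\big[S_I\,E+y\yb M\,U_I\,E_0\big].
\label{eq:master}
\end{equation}

When Eq.~(\ref{eq:SU}) is inserted, the $\Theta$ terms of the two Born graphs in $U_0$ cancel that of the scalar vertex. The three-pion distributions of the lowest order Lagrangian are therefore
\begin{eqnarray}
\Delta f_0&=&{\cal N}g_A^2\Big[\int_{s_0}^\infty ds\,E-J(z)-J(\zb)\Big],
\label{eq:f0}\\
\Delta f_1&=&{\cal N}\Big[g_A^2\big(J(z)-J(\zb)\big)
+\frac{g_A^2-1}{2}\,\yb\,(2z-1)\int_{s_0}^\infty ds\,s\,E_0\Big],
\label{eq:f1}
\end{eqnarray}
where
\begin{eqnarray}
{\cal N}&=&\frac{g_AM^2\,y}{128\pi^5\fpi^4\,\yb^2},\nonumber\\
J(z)&=&y^2M^2\int_0^z\frac{d\eta}{x_1x_2}
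\Big[\eta\,E(s_\eta)-\yb\,(x_2s_\eta-\mpi^2)\,E_0(s_\eta)\Big].
\label{eq:J}
\end{eqnarray}
No expansion in $\mpi/M$ has been made. The $s$ integrals are elementary Bessel integrals. With $\kappa_0$ the value of $\kappa_s$ at $s_0$,
\begin{eqnarray}
\int_{s_0}^\infty ds\,E&=&\frac2b\Big[\kappa\kappa_0^2K_1(\kappa b')K_2(\kappa_0b')
+y^2M^2\kappa_0K_0(\kappa b')K_1(\kappa_0b')\Big],\nonumber\\
\int_{s_0}^\infty ds\,s\,E_0&=&\frac2b\,K_0(\kappa b')
\Big[s_0\kappa_0K_1(\kappa_0b')+\frac{2\kappa_0^2}{b}K_2(\kappa_0b')\Big].
\label{eq:sint}
\end{eqnarray}

For the two-pion distribution, the PS and pseudovector theories agree at $y>0$ \cite{Bur13}. This is no longer so for three pions. Keeping only class (a) gives
\begin{equation}
\Delta f_0^{\rm PS}=-{\cal N}g_A^2\Big[J(z)+J(\zb)+2y\yb M^2\int_{s_0}^\infty ds\,E_0\Big].
\end{equation}
At $y\sim\mpi/M$ the last term is negative and exceeds the chiral result by a factor of order $M/\mpi$. The scalar vertex taken alone has the spin structure of the $\pi$--$\sigma$ kernel of Ref.~\cite{Fri03}, and is positive and equally large. Chiral symmetry cancels the two at leading order, so neither determines the sign of what remains.

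At relative order $\mpi/M$ one must also include the second order two-pion vertex, which in the conventions of Ref.~\cite{Kai19} adds
\begin{equation}
T_0^{(2)}=-\frac{2}{\fpi^2}\big[2c_1\mpi^2+c_2\,(v\cdot k_1)(v\cdot k_2)+c_3\,k_1\cdot k_2\big],\qquad
T_1^{(2)}=-\frac{ic_4}{\fpi^2}\,\sigma_{\mu\nu}k_1^\mu k_2^\nu,
\end{equation}
with $v=(p+r)/2M$. For such bubble graphs the spectral weight is $-\Theta$ times the azimuthal average of the vertex with both pions on shell. The mean pion momentum is $zQ-(2z-1)\,s\,n/2Q^+$, and the squared relative transverse momentum is $z\zb s-\mpi^2$. The transverse part of $v$ relative to $Q$ has square $\bm k^2/y^2M^2$, where $\bm k^2\to-\kappa_s^2$ at $Q^2=s$. Using also $v\cdot Q=0$, one finds to leading order in $1/M$ that $S_0=-\Theta\,\omega/\fpi^2$ and $V_0=0$, with
\begin{equation}
\omega=-4c_1\mpi^2-c_3(s-2\mpi^2)
+c_2\,\frac{(2z-1)^2s^2-2(z\zb s-\mpi^2)\kappa_s^2}{2y^2M^2}.
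\end{equation}
For the $c_4$ term the Gordon identity gives $S_1=-\Theta\,c_4(2z-1)s(2-y)/2y\fpi^2$ and $U_1=\Theta\,c_4(2z-1)sM/\fpi^2$. The leading terms of Eq.~(\ref{eq:master}) at $y\sim\mpi/M$ are then
\begin{equation}
\Delta f_0^{(2)}=2{\cal N}yM\int_{s_0}^\infty ds\,\omega\,E_0,\qquad
\Delta f_1^{(2)}=\frac{{\cal N}c_4}{yM}\,(2z-1)\int_{s_0}^\infty ds\,s\,E_1 .
\label{eq:fNLO}
\end{equation}
Both are integrable at $y=0$ and vanish exponentially at $z=0$ and $z=1$. Terms supported at $y=0$, which we have not classified at this order, cannot affect parton distributions at $x>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polarized antiquark distributions}
\label{sec:conv}

Let $\widetilde H(x,b)$ be the isovector helicity distribution of the proton in impact parameter space \cite{Bur00}. It equals $\Delta u-\Delta d$ at $x>0$, and $\Delta\bar u-\Delta\bar d$ evaluated at $-x$ for $x<0$. The matrix elements of the twist-2 operators
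\begin{equation}
\widetilde O_j^a=\bar q\,\gamma^+\gamma_5\,\frac{\tau^a}{2}\,(iD^+)^{j-1}q
\end{equation}
are $(p^+)^j\int dx\,x^{j-1}\widetilde H$. In the effective theory, terms in $\widetilde O_j^a$ that contain nucleon fields have no purely pionic cut in $\Delta^2$, and are confined to $b\sim1/M$. At $b\sim1/\mpi$ only the pionic terms matter.

The $G$ parity of $\widetilde O_j^a$ is $(-1)^j$. For even $j$ the operator couples to an even number of pions, and parity excludes two because the $\epsilon$ tensor needs three independent momenta. For odd $j$ the one-pion term is a total derivative and vanishes at $\Delta^+=0$. The leading contribution thus has three pions and is even in $x$. In it every derivative carries one of the $j$ Lorentz indices, so that its most general form is
\begin{equation}
\widetilde O_j^a\ \to\ \frac{i}{\fpi}\,{\cal A}_j(k_1^+;k_2^+,k_3^+)\;
\pi^a(k_1)\,\bm\pi(k_2)\cdot\bm\pi(k_3),\qquad j\ \mbox{odd},
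\label{eq:O}
\end{equation}
where the $k_i$ are incoming and ${\cal A}_j$ is a homogeneous polynomial of degree $j$, symmetric in its last two arguments. A reparametrization of the pion field changes it only by a multiple of $(\sum_ik_i^+)^j=0$.

For $j=1$ the operator is the Noether current. In the sign convention of Eq.~(\ref{eq:L}) its cubic term is $\pi^a\partial^+\bm\pi^2/\fpi$ up to a total derivative, so that ${\cal A}_1=k_1^+$. For general $j$, an axial rotation turns $\widetilde O_j^a$ into the corresponding vector operator. At second order in the pion field, and up to total derivatives, the rotation acts on Eq.~(\ref{eq:O}) as a constant shift of $\bm\pi$. Comparing with the case $j=1$ gives the soft pion relation
\begin{equation}
{\cal A}_j(k;-k,0)=k^j\,\langle x^{j-1}\rangle_\pi,\qquad
\langle x^{j-1}\rangle_\pi=\int_0^1dx\,x^{j-1}v_\pi(x),
\label{eq:soft}
\end{equation}
where $v_\pi$ is the valence distribution of the pion, normalized to unity. Such relations for $\pi\to\pi\pi$ transition distributions are discussed in Ref.~\cite{Son24}.

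The $I=0$ and $I=1$ projections of the matrix element $\langle\pi|\widetilde O_j^a|\pi\pi\rangle$ are proportional to
\begin{eqnarray}
\int_0^1dx\,x^{j-1}\Delta q_0(x,z)&=&-\frac12\big[3{\cal A}_j(-1;z,\zb)
+{\cal A}_j(z;\zb,-1)+{\cal A}_j(\zb;z,-1)\big],\nonumber\\
\int_0^1dx\,x^{j-1}\Delta q_1(x,z)&=&{\cal A}_j(z;\zb,-1)-{\cal A}_j(\zb;z,-1).
\label{eq:dq}
\end{eqnarray}
These equations fix the normalization of the polarized $\pi\pi\to\pi$ transition distributions $\Delta q_I$, which like any parton distribution at zero skewness have support $|x|\leq1$. They play the role that $v_\pi$ plays at one loop, and like $v_\pi$ they are taken to be integrable in $x$. Their lowest moments are known for all $z$, and their end-point values are known for all $x$,
\begin{eqnarray}
&&\int_0^1dx\,\Delta q_0(x,z)=1,\qquad \int_0^1dx\,\Delta q_1(x,z)=2z-1,
\label{eq:norm}\\
&&\Delta q_0(x,0)=\Delta q_0(x,1)=\Delta q_1(x,1)=-\Delta q_1(x,0)=v_\pi(x).
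\label{eq:ends}
\end{eqnarray}
Beyond this, ${\cal A}_j$ contains $(j-1)/2$ constants that chiral symmetry does not determine.

To obtain the nucleon matrix element we contract Eq.~(\ref{eq:O}) with $\Phi$. If the pion carrying the index $a$ is the unpaired one, Eq.~(\ref{eq:fdef}) gives the isospin factor $3\tau^a\Delta f_0$. If it belongs to the pair, which can happen in two ways, the factor is $\tau^a(\Delta f_0-2\Delta f_1)$. The sectors with all $y_i$ reversed double the result, and $dy_1dy_2=y\,dy\,dz$. Classes (a) and (b) thus contribute
\begin{eqnarray}
\int_{-1}^1dx\,x^{j-1}\widetilde H&=&-\int_0^1dy\,y^{j-1}\int_0^1dz\,
\Big[3{\cal A}_j(-1;z,\zb)\,\Delta f_0\nonumber\\
&&\hspace{3.5cm}+\,2{\cal A}_j(z;\zb,-1)\,(\Delta f_0-2\Delta f_1)\Big].
\end{eqnarray}
Using the symmetry of $\Delta f_I$ in $z$ together with Eq.~(\ref{eq:dq}), and inverting the moments, we obtain for $x>0$
\begin{equation}
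\Delta\bar u(x,b)-\Delta\bar d(x,b)=\sum_{I=0,1}\int_x^1\frac{dy}{y}\int_0^1dz\;
\Delta f_I(y,z,b)\;\Delta q_I\Big(\frac xy,z\Big).
\label{eq:conv}
\end{equation}
The three-pion part of $\Delta u-\Delta d$ is the same. Further loops, higher vertices and operators with more derivatives are suppressed by at least two chiral orders. With Eqs.~(\ref{eq:f0}), (\ref{eq:f1}) and (\ref{eq:fNLO}), the convolution is therefore complete through next-to-leading order for $b\sim1/\mpi$ and $x\sim\mpi/M$.

It remains to evaluate class (c). Its vertex contains one derivative and there is no external plus momentum, so it contributes only for $j=1$ and gives a term $\rho_\delta(b)\,\delta(x)$ in $\widetilde H$. Total derivatives can be dropped at both vertices, since they yield either $\Delta^+$ or $\bar u'\gamma_5u$. With $O_\mu^a=\pi^a\partial_\mu\bm\pi^2$, the current is then $O_\mu^a/\fpi$ and $C_\mu=-\frac34\tau^aO_\mu^a$.

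Let ${\cal G}(R)=\mpi K_1(\mpi R)/4\pi^2R$ be the pion propagator at the separation $X$, with $R^2=-X^2$. The Wick contractions give
\begin{eqnarray}
\langle T\,O_\mu^a(X)\,O_\nu^c(0)\rangle
&\doteq&-\delta^{ac}\big[6\,{\cal G}^2\partial_\mu\partial_\nu{\cal G}
+4\,{\cal G}\,\partial_\mu{\cal G}\,\partial_\nu{\cal G}\big]
\ \doteq\ 8\,\delta^{ac}\,{\cal G}\,\partial_\mu{\cal G}\,\partial_\nu{\cal G}\nonumber\\
&\doteq&-8\,\delta^{ac}g_{\mu\nu}\int_R^\infty\frac{dR'}{R'}\,{\cal G}(R')\,{\cal G}'(R')^2,
\end{eqnarray}
where $\doteq$ denotes equality up to total derivatives. Multiplying by the couplings, and integrating over the two Euclidean directions orthogonal to $\bm b$, yields
\begin{equation}
\rho_\delta(b)=\frac{g_A(1-g_A^2)\,\mpi^5}{16\pi^5\fpi^4}
\int_b^\infty dR\,\frac{R^2-b^2}{R^4}\,K_1(\mpi R)\,K_2^2(\mpi R).
\label{eq:delta}
\end{equation}
By the argument of Sec.~\ref{sec:f}, this is the only end-point term generated by the lowest order Lagrangian at $b>0$. It vanishes at $g_A=1$, as does the $\delta$-function in the two-pion distribution \cite{Bur13}.

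%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sum rules}
\label{sec:sum}

The unknown shapes of the transition distributions drop out when Eq.~(\ref{eq:conv}) is integrated over $x>0$. From Eq.~(\ref{eq:norm}),
\begin{equation}
\int_{0^+}^1dx\,(\Delta\bar u-\Delta\bar d)(x,b)=\int_0^1dy\,\Delta f(y,b),\qquad
\Delta f\equiv\int_0^1dz\,\big[\Delta f_0+(2z-1)\Delta f_1\big].
\label{eq:sr}
\end{equation}
This is the polarized counterpart of the pion cloud contribution to the Gottfried sum. With $\beta_s=(1-4\mpi^2/s)^{1/2}$, Eqs.~(\ref{eq:f0}) and (\ref{eq:f1}) give
\begin{equation}
\frac{\Delta f}{\cal N}=g_A^2\Big[\int_{4\mpi^2}^\infty ds\,\beta_s\,E-4\int_0^1dz\,\zb\,J(z)\Big]
+\frac{g_A^2-1}{6}\,\yb\int_{4\mpi^2}^\infty ds\,\beta_s^3\,s\,E_0 .
\label{eq:Df}
\end{equation}

An interference term need not have a definite sign, but the bracket in Eq.~(\ref{eq:Df}) is always positive. To show this, note first that $x_2s_\eta-\mpi^2=(x_2\mpi^2+x_3^2M^2)/x_1>0$. Omitting the $E_0$ term in Eq.~(\ref{eq:J}) can therefore only increase $J$. In the remaining term we use $dz\,d\eta=dx_2\,dx_3/y$ and $\zb\leq x_1$, and extend the integral to the whole Feynman simplex,
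\begin{equation}
4\int_0^1dz\,\zb\,J(z)<4M^2\int dx_2\,dx_3\;\frac{x_3}{x_2}\,E(s_\eta).
\end{equation}
Now set $x_3=\xi/(1+\xi)$, $x_2=w/(1+\xi)$ and $\bar w=1-w$. The invariant mass becomes
\begin{equation}
s_\eta=\frac{(1+\xi)\mpi^2+\xi^2M^2}{w\bar w},
\end{equation}
which is symmetric under $w\leftrightarrow\bar w$ and increases with $\xi$. Symmetrizing in $w$, we have
\begin{eqnarray}
4\int_0^1dz\,\zb\,J(z)&<&\int_0^1\frac{dw}{w\bar w}\int_0^\infty d\xi\,\frac{2\xi M^2}{(1+\xi)^3}\,E(s_\eta)\nonumber\\
&<&\int_0^1dw\int_0^\infty d\xi\,\frac{\partial s_\eta}{\partial\xi}\,E(s_\eta)
=\int_{4\mpi^2}^\infty ds\,\beta_s\,E .
\end{eqnarray}
It follows that for $g_A\geq1$,
\begin{equation}
\Delta f(y,b)>0\qquad\mbox{for all}\quad 0<y<1,\quad b>0,\quad \mpi>0 .
\label{eq:pos}
\end{equation}
Pions of every momentum fraction thus contribute to the integrated asymmetry (\ref{eq:sr}) with the sign $\Delta\bar u>\Delta\bar d$.

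The second order couplings do not change this conclusion. Integrating Eq.~(\ref{eq:fNLO}) over $z$ gives
\begin{eqnarray}
\frac{\Delta f^{(2)}}{\cal N}&=&\int_{4\mpi^2}^\infty ds\,\beta_s\Big\{
2yM\Big[-4c_1\mpi^2-c_3(s-2\mpi^2)-\frac{c_2}{6}(s-4\mpi^2)\Big]E_0\nonumber\\
&&\hspace{2.6cm}+\,\frac{c_4}{3yM}\,(s-4\mpi^2)\,E_1\Big\}.
\label{eq:Df2}
\end{eqnarray}
This is nonnegative whenever $c_1\leq0$, $c_4\geq0$ and $-c_3\geq c_2/6\geq0$. The empirical values $(c_1,c_2,c_3,c_4)\approx(-0.8,\,3.3,\,-4.7,\,3.4)$~GeV$^{-1}$ \cite{Kai19} satisfy these conditions by a wide margin.

A strong check is provided by the axial charge sum rule. The integral of $\widetilde H$ over all $x$ must equal the transverse density of $G_A$,
\begin{equation}
2\int_0^1dy\,\Delta f(y,b)+\rho_\delta(b)=\rho_A(b)
\equiv\frac{1}{2\pi^2}\int dt\;{\rm Im}\,G_A(t)\,K_0(b\sqrt t\,).
\label{eq:axial}
\end{equation}
We test this for $\mpi\to0$ at leading order in $1/M$, where both sides can be found analytically. The integrals in the Appendix, and Eq.~(\ref{eq:delta}), give
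\begin{eqnarray}
\int_0^1dy\,\Delta f&=&\frac{g_A}{\pi^5\fpi^4b^6}\Big[\frac{\pi^2g_A^2}{315}+\frac{g_A^2-1}{144}\Big],
\label{eq:chiral}\\
\rho_\delta&=&-\frac{g_A(g_A^2-1)}{96\pi^5\fpi^4b^6}.
\end{eqnarray}
A term $t^2$ in ${\rm Im}\,G_A$ corresponds to $64/\pi^2b^6$ in $\rho_A$. The left side of Eq.~(\ref{eq:axial}) is thus equivalent to
\begin{equation}
{\rm Im}\,G_A=\frac{g_A\,t^2}{(16\pi)^3\fpi^4}
\Big[g_A^2\Big({\cal K}-\frac{22}{9}\Big)-\frac29\Big],\qquad
{\cal K}=\frac83+\frac{128\pi^2}{315}=6.677\ldots
\label{eq:ImGA}
\end{equation}
This is Eq.~(27) of Ref.~\cite{BKM96}; see also the related two-loop calculation in Ref.~\cite{Kai03}. The constant is quoted in Ref.~\cite{BKM96} as $6.663$, but the phase space integral that defines it there evaluates to $6.677$, as shown in the Appendix.

The agreement requires the $\delta$-function. Without it, the part of $\rho_A$ proportional to $g_A(g_A^2-1)$ would be four times too large. By the same token, the asymmetry at $x>0$ cannot be read off from the form factor.

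At the next order Eq.~(\ref{eq:Df2}) gives, in the same limit,
\begin{equation}
2\int_0^1dy\,\Delta f^{(2)}=\frac{25\,g_A\,(7c_4-6c_3-c_2)}{8192\,\pi^3\fpi^4\,b^7}.
\label{eq:chiral2}
\end{equation}
The chiral limit of Eq.~(25) of Ref.~\cite{Kai19} is ${\rm Im}\,G_A=g_A(7c_4-6c_3-c_2)\,t^{5/2}/(36864\,\pi^2\fpi^4)$. Since $t^{5/2}$ corresponds to $225/2\pi b^7$, the two results agree exactly.

Finally, we compare with the unpolarized sea. In impact parameter space the on-shell $p\to n\pi^+$ distribution of Ref.~\cite{Bur13} is $g_{\pi NN}^2\,y\,E(\mpi^2)/(8\pi^3\yb^2)$ \cite{Str09,Gra15}. Its integral over $y$ in the above limit is $g_A^2/(8\pi^3\fpi^2b^4)$. At leading order in the chiral limit we thus have the parameter-free ratio
\begin{equation}
\frac{\int_{0^+}^1dx\,(\Delta\bar u-\Delta\bar d)}{\int_{0^+}^1dx\,(\bar d-\bar u)}
=\frac{1}{\fpi^2b^2}\Big[\frac{8g_A}{315}+\frac{g_A^2-1}{18\pi^2g_A}\Big]
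\approx\Big(\frac{0.40\ {\rm fm}}{b}\Big)^2 .
\label{eq:ratio}
\end{equation}
The coefficient is more than five times the naive estimate $1/(4\pi\fpi)^2$, owing to the $\pi^2$ in Eq.~(\ref{eq:chiral}). Equation~(\ref{eq:ratio}) is an asymptotic statement. At the physical pion mass the recoil and $c_i$ corrections are large \cite{Kai19}, and one should use Eqs.~(\ref{eq:Df}) and (\ref{eq:Df2}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conc}

We have extended the light-cone description of the pion cloud from the one-loop, two-pion distributions to the two-loop, three-pion distributions that first allow the cloud to carry quark spin. For the lowest order Lagrangian they are given by Eqs.~(\ref{eq:f0}) and (\ref{eq:f1}) to all orders in $\mpi/M$, with the single end-point term (\ref{eq:delta}). Together with Eq.~(\ref{eq:fNLO}) they determine the long-distance polarized sea through next-to-leading order, in terms of two transition distributions whose normalization and soft limits are fixed by chiral symmetry.

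The main physical consequence is the inequality (\ref{eq:pos}). At long distances the pion cloud produces an integrated excess of $\Delta\bar u$ over $\Delta\bar d$, which is the sign favored by experiment. This sign had been obtained from the soliton and $\sigma$ meson models \cite{Dia96,Dre00,Fri03}. Here it follows from the chiral Lagrangian, with no scalar meson, form factor or cutoff.

The result has definite limits. We have proved positivity for the distribution in the pion momentum and for the integral over $x$, while the shape in $x$ depends on $\Delta q_I$ at intermediate $z$. The inequality holds for the chiral graphs at all $b>0$, but they represent QCD only at distances large compared with the nucleon core. They do not predict the total asymmetry, most of which may well reside at smaller $b$. The $\Delta(1232)$ enters only through the $c_i$, and the region $x\lesssim\mpi^2/(4\pi\fpi)^2$, where the $\delta$-function lies, requires resummation \cite{Kiv08}. Equation~(\ref{eq:conv}) nonetheless supplies a large-$b$ constraint for models and lattice calculations of the helicity-dependent sea.

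%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix*
\section{Integrals in the chiral limit}

We set $b=1$ and $\mpi=0$, and let $M\to\infty$ at fixed $\kappa=yM$. Then ${\cal N}dy=g_A\kappa\,d\kappa/(128\pi^5\fpi^4)$. We use the standard integral
\begin{equation}
\int_0^\infty d\kappa\,\kappa^\lambda K_\mu(\kappa)K_\nu(\kappa)
=\frac{2^{\lambda-2}}{\Gamma(1+\lambda)}\prod_{\pm,\pm}\Gamma\Big(\frac{1+\lambda\pm\mu\pm\nu}{2}\Big).
\label{eq:KK}
\end{equation}
With Eq.~(\ref{eq:sint}) it gives $\int\kappa\,d\kappa\int ds\,E=\int\kappa\,d\kappa\int ds\,sE_0=16/3$. Hence
\begin{equation}
\int dy\,\Delta f=\frac{g_A}{128\pi^5\fpi^4}\Big[g_A^2\Big(\frac{16}{3}-4{\cal T}\Big)+\frac89(g_A^2-1)\Big],
\qquad{\cal T}=\int\kappa\,d\kappa\int_0^1dz\,\zb\,J(z).
\end{equation}

In ${\cal T}$ substitute $x_2=\sin^2\vartheta$ and $\eta=\zeta\sin\vartheta\cos\vartheta$, so that $s_\eta=\kappa^2\zeta^2$ and $0<\vartheta<{\rm arccot}\,\zeta$. The $\kappa$ integrals are hypergeometric. With $X=\zeta^2$ and $\gamma=\sqrt{1+X}$,
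\begin{eqnarray}
W_0&=&\int d\kappa\,\kappa^5K_0(\kappa)K_0(\gamma\kappa)
=32\int_0^1dw\,\frac{w^2\bar w^2}{(1+wX)^3},\nonumber\\
W_1&=&\gamma\int d\kappa\,\kappa^5K_1(\kappa)K_1(\gamma\kappa)
=48\,(1+X)\int_0^1dw\,\frac{w^2\bar w^2}{(1+wX)^4}.
\end{eqnarray}
The integral over $\vartheta$ is elementary and leaves
\begin{equation}
{\cal T}=\frac14\int_0^\infty d\zeta\,\Big[\zeta\,\frac{2+X}{1+X}\,W_1+2\zeta W_0
-\zeta^2\,(W_1+2W_0)\,{\rm arccot}\,\zeta\Big].
\end{equation}
Integrating first over $X$, the first two terms give $\int_0^1dw\,\bar w^2(1+8w)=1$. For the third we use
\begin{equation}
W_1+2W_0=16X^{-5}\big[(12+6X-2X^2)\log(1+X)+X^3-12X\big].
\end{equation}
The primitive of $\zeta^2(W_1+2W_0)/16$ that vanishes at $\zeta=0$ is
\begin{equation}
Z=\Big(\frac{2}{3\zeta^3}-\frac{6}{5\zeta^5}-\frac{12}{7\zeta^7}\Big)\log(1+X)
+\frac{12}{7\zeta^5}+\frac{12}{35\zeta^3}-\frac{73}{105\zeta}+\frac{32}{105}\arctan\zeta ,
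\end{equation}
so that ${\cal T}=1-4\int_0^\infty d\zeta\,Z/(1+X)$.

The arctangent contributes $4\pi^2/105$ to the last integral. The other terms can be integrated separately after multiplying by $X^\epsilon$, and their poles in $\epsilon$ cancel in the sum. The finite part of $\int dX\,X^{\epsilon-k-1}\log(1+X)/(1+X)$ is $(-1)^k\psi'(k+1)$, where $\psi'$ is the trigamma function. Without the logarithm the finite part is zero. These terms sum to $-4\pi^2/315-1/12$. Thus ${\cal T}=4/3-32\pi^2/315$, which gives Eq.~(\ref{eq:chiral}).

Equation~(\ref{eq:chiral2}) follows from $\int ds\,sE_0=4\kappa^2K_0K_2$ and $\int ds\,sE_1=4\kappa^4K_1K_3$. By Eq.~(\ref{eq:KK}), $\int d\kappa\,\kappa^4K_0K_2=75\pi^2/512$ and $\int d\kappa\,\kappa^4K_1K_3=525\pi^2/512$.

Lastly, Eq.~(26) of Ref.~\cite{BKM96} defines the constant in Eq.~(\ref{eq:ImGA}) as
\begin{equation}
{\cal K}=128\int d\omega_1d\omega_2\,(\omega_2-\omega_1\cos\phi)\,\frac{\phi}{\sin\phi}.
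\end{equation}
The integral runs over triangles with sides $\omega_1$, $\omega_2$ and $1-\omega_1-\omega_2$, and $\phi$ is the angle between the first two. Symmetrize in $\omega_1,\omega_2$ and put $1-2\omega_1=(1-c)w$ and $1-2\omega_2=(1-c)\bar w$, with $c=(1-q)^2/(1+q)^2$. Then $\tan(\phi/2)=4q\sqrt{w\bar w}/(1-q^2)$. Expanding $\phi$ in powers of $q$ and integrating over $w$ gives
\begin{eqnarray}
{\cal K}&=&4096\sum_{l\ {\rm odd}}\frac{1}{l^2(4-l^2)}\int_0^1dq\,\frac{q^{l+2}(1+q^2)}{(1+q)^8}\nonumber\\
&=&6.9079-0.2160-0.0117-0.0020-0.0006-\cdots\approx6.677,
\end{eqnarray}
in agreement with the value obtained from the light-cone distributions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
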